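\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\ntle}{\ntrianglelefteq}
\newcommand{\set}[1]{\{\,#1\,\}}

\begin{document}

\title{The continuous weak order from an exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gouveia and Santocanale proved that the images of continuous
  monotone paths between opposite corners of the $d$-dimensional cube
  form a lattice, the continuous weak order, and that this lattice
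  contains every multinomial lattice on $d$ letters. Their proof goes
  through tuples of elements of a $\star$-autonomous quantale.

  We give a short proof that deals only with points of the cube. The
  join of a family of paths is obtained by minimizing one linear form
  on each of the hyperplanes $x_1+\dots+x_d=t$. An exchange of two
  coordinates shows that the minimizers trace a path and that this
  path is the least upper bound. The same exchange shows that joins of
  discrete paths are discrete, which yields the embeddings.
\end{abstract}

\maketitle

\section{Introduction}

The permutations of $d$ letters form a lattice under the weak Bruhat
order \cite{GR,YO}, called the permutohedron. More generally, fix a
vector $v=(v_1,\dots,v_d)$ of positive integers and consider the words
in which each letter $i\in\{1,\dots,d\}$ occurs $v_i$ times. Put
$u\,ij\,u'\prec u\,ji\,u'$ whenever $i<j$, and order the words by the
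reflexive transitive closure of $\prec$. The result is the multinomial
lattice $\Lat(v)$ of Bennett and Birkhoff \cite{BB}; the permutohedron
is $\Lat(1,\dots,1)$. If the letter $i$ is read as a unit step along
the $i$-th axis, then a word becomes a staircase in $\R^d$. Gouveia and
Santocanale \cite{GS18,GS} showed that the lattice structure extends
from staircases to all continuous monotone paths, and named this
extension the \emph{continuous weak order}. Our purpose is to give a
simpler proof of their result.

Let $\I:=[0,1]$. By a \emph{path} in $\I^d$ we mean the image of a
continuous map $p:\I\to\R^d$ that is nondecreasing in each coordinate
and satisfies $p(0)=\vec 0$ and $p(1)=\vec 1$. For $x,y\in\R^d$, write
$x\tle y$ if
\begin{equation}
  \label{eq:rel}
  x_i<y_i \quad\text{implies}\quad x_j\le y_j\,,
  \qquad\text{whenever } 1\le i<j\le d\,.
\end{equation}
That is, no positive coordinate of $y-x$ comes before a negative one.
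For sets $X,Y\subseteq\R^d$, write $X\tle Y$ if $x\tle y$ for all
$x\in X$ and $y\in Y$. We shall prove the main theorem of \cite{GS} in
the following form.

\begin{theorem*}
  Let $d\ge2$. The paths in $\I^d$, ordered by $\tle$, form a complete
  lattice. Every multinomial lattice on $d$ letters, and in particular
  the permutohedron on $d$ letters, embeds into this lattice by a map
  that preserves all joins and meets.
\end{theorem*}

The ordering $\tle$ is the one constructed in \cite{GS}, see
Proposition~\ref{prop:same}. The proof rests on an explicit description
of joins. Given a family of paths, let $U$ be the set of points $y$ of
the cube such that $x\tle y$ for every point $x$ of every path in the
family. Then the join meets the hyperplane $y_1+\dots+y_d=t$ at the
point of $U$ in that hyperplane where $y_1+2y_2+\dots+d\,y_d$ is
smallest.

\medskip
Let us compare this with earlier work. The only published proof we know
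of is that of \cite{GS18}, extended in \cite{GS}; it replaced a more
computational argument announced by the same authors in 2011. It first
shows that the join-continuous functions from $\I$ to itself form a
$\star$-autonomous quantale satisfying the mix rule. It then proves
that the clopen tuples over such a quantale form a lattice, and
constructs a bijection between paths and clopen tuples, by way of
maximal chains and of the case $d=2$. The embeddings come from
functoriality and from Kan extensions along maps of chains. None of
these steps is needed below. We use only the intermediate value theorem
and the existence of minima on compact sets, and we do not even assume
that $\Lat(v)$ is a lattice. The algebraic approach has further
consequences, such as the construction of lattices from other
quantales, with which we are not concerned here.

Joins in weak orders are usually computed by closing a union of
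inversion sets under transitivity. The closure operator of \cite{GS} is
a quantale-valued version of this method, which also applies to total
orders \cite{Barkley} and to total preorders \cite{CS} on infinite
chains. Markowsky \cite{Markowsky} gave an efficient algorithm for the
finite case. Our argument borrows instead from two other sources.
Condition~\eqref{eq:rel} is a weak form of the single crossing
condition familiar from comparative statics \cite{MS}. The idea that an
exchange property forces the minimizer of a linear form to be optimal
in a much stronger sense is the one behind the greedy algorithm for
matroids \cite{Gale,Edmonds} and the theory of M-convex sets
\cite{Murota}. No result from these works is used. What we contribute
is the exchange property of the relation $\tle$
(Lemma~\ref{lemma:exchange}) and the construction of joins that follows
from it.

\medskip
In Section~\ref{sec:facts} we verify that $\tle$ orders the paths.
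Section~\ref{sec:joins} constructs the joins and
Section~\ref{sec:embeddings} the embeddings, which completes the proof
of the theorem. Section~\ref{sec:tuples} identifies $\tle$ with the
ordering of \cite{GS}.

\section{Elementary facts on paths}
\label{sec:facts}

From now on we fix $d\ge2$ and a vector $v$ of $d$ positive integers.
We use $\le$ for the coordinatewise order of $\R^d$, and
\emph{comparable} and \emph{monotone} refer to this order. The unit
vectors are $e_1,\dots,e_d$. The \emph{level} of a point $x$ is
$\lambda(x):=x_1+\dots+x_d$, and we let $n:=\lambda(v)$.

To keep the vertices of staircases integral, we work in the box
\[
  B:=[0,v_1]\times\dots\times[0,v_d]\,.
\]
A \emph{path in $B$} is the image of a continuous monotone map from a
compact interval to $B$ that starts at $\vec0$ and ends at $v$. Dividing
the $i$-th coordinate by $v_i$, for each $i$, is a bijection from $B$ to
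$\I^d$ that respects both paths and the relation $\tle$. It is
therefore enough to prove that the paths in $B$ form a complete lattice
into which $\Lat(v)$ embeds.

Any two points of a path are comparable. By the intermediate value
theorem, on each path the $i$-th coordinate takes every value in
$[0,v_i]$ and the level takes every value in $[0,n]$.

\begin{lemma}
  \label{lemma:comparable}
  Two points $x,y$ are comparable if and only if $x\tle y$ and
  $y\tle x$. In this case $\|y-x\|_1=|\lambda(y)-\lambda(x)|$.
\end{lemma}
\begin{proof}
  The points are incomparable exactly when $y-x$ has a positive and a
  negative coordinate. A positive coordinate before a negative one
  means $x\ntle y$, and a negative coordinate before a positive one
  means $y\ntle x$. The equality holds since the nonzero coordinates of
  $y-x$ all have the same sign.
\end{proof}

The relation $\tle$ is not transitive on points. Nevertheless we have:

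\begin{proposition}
  \label{prop:order}
  The relation $\tle$ is a partial order on the paths in $B$. The
  reflection $C\mapsto v-C$ is an order-reversing involution of this
  poset.
\end{proposition}
\begin{proof}
  Reflexivity follows from Lemma~\ref{lemma:comparable}. Suppose
  $C\tle D\tle C$. Given $x\in C$, pick $y\in D$ of the same level; the
  lemma gives $x=y$. Thus $C\subseteq D$ and, by symmetry, $C=D$.

  Suppose $C\tle D\tle E$, and let $x\in C$, $z\in E$ and $i<j$ be such
  that $x_i<z_i$. Pick $y\in D$ with $x_i<y_i<z_i$. Then
  $x_j\le y_j\le z_j$, so $C\tle E$.

  Finally, $v-C$ is a path (reverse the parametrization), and $x\tle y$
  is equivalent to $v-y\tle v-x$, since $(v-x)-(v-y)=y-x$.
\end{proof}

\section{Joins from an exchange property}
\label{sec:joins}

\begin{lemma}[Exchange]
  \label{lemma:exchange}
  Let $y,z\in B$ with $y\ntle z$. There exist $i<j$ and
  $\varepsilon>0$ such that the point
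  $y':=y+\varepsilon(e_i-e_j)$ belongs to $B$ and, for every $x$,
  \[
    x\tle y \ \text{ and }\ x\tle z \quad\text{imply}\quad x\tle y'\,.
  \]
\end{lemma}
\begin{proof}
  Choose $i<j$ such that $y_i<z_i$ and $y_j>z_j$, with $j-i$ minimal.
  By minimality, $y_k=z_k$ for $i<k<j$. Let
  $\varepsilon:=\min(z_i-y_i,\,y_j-z_j)$. Each coordinate of $y'$ lies
  between the corresponding coordinates of $y$ and $z$, so $y'\in B$.
  Moreover,
  \[
    y'_k\le z_k \quad\text{for } i\le k<j\,,
    \qquad\qquad
    z_k\le y'_k \quad\text{for } i<k\le j\,.
  \]
  Let $x\tle y$ and $x\tle z$, and suppose that $x_a<y'_a$ and
  $x_b>y'_b$ for some $a<b$. In passing from $y$ to $y'$ only
  coordinate $i$ increases and only coordinate $j$ decreases. Since
  $x\tle y$, we must therefore have $a=i$ or $b=j$.

  If $a=i$, then $x_i<z_i$, so $x\tle z$ gives $x_k\le z_k\le y'_k$ for
  $i<k\le j$. In particular $x_j\le z_j<y_j$, so $x\tle y$ gives
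  $x_k\le y_k=y'_k$ for $k>j$. This contradicts $x_b>y'_b$.

  If $b=j$, then $x_j>z_j$, so $x\tle z$ gives $x_k\ge z_k\ge y'_k$ for
  $i\le k<j$. In particular $x_i\ge z_i>y_i$, so $x\tle y$ gives
  $x_k\ge y_k=y'_k$ for $k<i$. This contradicts $x_a<y'_a$.
\end{proof}

Consider the linear form $\varphi(y):=y_1+2y_2+\dots+d\,y_d$, and
observe that
\begin{equation}
  \label{eq:decrease}
  \text{\emph{adding $\varepsilon(e_i-e_j)$, with $i<j$ and
      $\varepsilon>0$, preserves $\lambda$ and strictly decreases
      $\varphi$.}}
\end{equation}
For $X\subseteq B$ and $t\in[0,n]$, define
\[
  U(X):=\set{y\in B\mid x\tle y \text{ for all } x\in X}\,,
  \qquad
  U_t(X):=\set{y\in U(X)\mid\lambda(y)=t}\,.
\]

\begin{proposition}
  \label{prop:min}
  Let $X$ be any subset of $B$. For each $t\in[0,n]$, the form
  $\varphi$ has a unique minimizer $\gamma_X(t)$ on $U_t(X)$. The image
  $J(X)$ of $\gamma_X$ is a path, and
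  \[
    X\tle J(X)\qquad\text{and}\qquad J(X)\tle U(X)\,.
  \]
\end{proposition}
\begin{proof}
  The set $U_t(X)$ is compact, since the failure of \eqref{eq:rel} is
  an open condition on $y$. It is also nonempty. Indeed, $B$ has a
  point of level $t$ of the form $y=(0,\dots,0,s,v_{k+1},\dots,v_d)$,
  and if $x\in B$ and $x_i<y_i$, then $y_i>0$, so $y_j=v_j\ge x_j$ for
  all $j>i$. Hence minimizers exist.

  Let $y$ be a minimizer and let $z\in U(X)$. If $y\ntle z$, then the
  point $y'$ given by Lemma~\ref{lemma:exchange} belongs to $U(X)$, and
  \eqref{eq:decrease} contradicts the minimality of $y$. Thus
  $y\tle z$.

  It follows from Lemma~\ref{lemma:comparable} that any two minimizers,
  of levels $s\le t$, are comparable and at distance $t-s$. So the
  minimizer of each level is unique, and $\gamma_X$ is monotone and
  continuous. As $\vec0$ and $v$ are the only points of $B$ of levels
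  $0$ and $n$, the image $J(X)$ is a path. We have $X\tle J(X)$ because
  $J(X)\subseteq U(X)$, and we proved $J(X)\tle U(X)$ in the previous
  paragraph.
\end{proof}

\begin{theorem}
  \label{thm:lattice}
  The paths in $B$ form a complete lattice. For a family $\cF$ of
  paths,
  \[
    \bigvee\cF=J\Bigl(\,\bigcup\cF\Bigr)\,,
    \qquad\qquad
    \bigwedge\cF=v-\bigvee_{C\in\cF}(v-C)\,.
  \]
\end{theorem}
\begin{proof}
  Let $X:=\bigcup\cF$. The path $J(X)$ is an upper bound of $\cF$,
  since $X\tle J(X)$. Every upper bound $D$ of $\cF$ is a subset of
  $U(X)$, so $J(X)\tle D$. The formula for meets follows from
  Proposition~\ref{prop:order}.
\end{proof}

\section{Embeddings of multinomial lattices}
\label{sec:embeddings}

\begin{definition}
  Let $w=a_1\dots a_n\in\Lat(v)$. The \emph{vertices} of $w$ are the
  points $e_{a_1}+\dots+e_{a_m}$, for $0\le m\le n$; we denote their
  set by $V_w$. The \emph{staircase} $C_w$ is the path in $B$ obtained
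  by joining consecutive vertices with segments.
\end{definition}

Clearly $C_w$ determines $w$. The reflection $x\mapsto v-x$ sends $V_w$
and $C_w$ to the vertices and the staircase of the reversed word.

\begin{lemma}
  \label{lemma:vertices}
  For $w\in\Lat(v)$ and $Y\subseteq B$, we have $C_w\tle Y$ if and only
  if $V_w\tle Y$, and $Y\tle C_w$ if and only if $Y\tle V_w$.
\end{lemma}
\begin{proof}
  Suppose $x\in C_w$ and $y\in Y$ satisfy $x_i<y_i$ and $x_j>y_j$, with
  $i<j$. The point $x$ lies on a segment joining two consecutive
  vertices. Move $x$ to the lower end of this segment if its direction
  is $e_i$, and to the upper end otherwise. Both inequalities persist,
  so $V_w\ntle Y$. Since $V_w\subseteq C_w$, this proves the first
  equivalence. The second follows by reflection.
\end{proof}

\begin{proposition}
  \label{prop:words}
  For $w,w'\in\Lat(v)$, we have $w\le w'$ if and only if
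  $C_w\tle C_{w'}$.
\end{proposition}
\begin{proof}
  Write $(i,r)$ for the $r$-th occurrence of the letter $i$, and let
  $\inv(w)$ be the set of pairs $((i,r),(j,s))$ such that $i<j$ and
  $(j,s)$ precedes $(i,r)$ in $w$. We show that both conditions are
  equivalent to $\inv(w)\subseteq\inv(w')$.

  For the first condition this is classical, and we recall the
  argument. A step $\prec$ adds one pair to $\inv$ and removes none.
  Conversely, if $\inv(w)\subseteq\inv(w')$ and $w\ne w'$, then some
  two occurrences that are adjacent in $w$ appear in the opposite order
  in $w'$. They are occurrences of distinct letters and do not form a
  pair of $\inv(w)$, so they form a factor $ij$ of $w$ with $i<j$.
  Swapping them gives $w\prec w''$ with
  $\inv(w)\subsetneq\inv(w'')\subseteq\inv(w')$, and we conclude by
  induction.

  For the second condition, let $i<j$. The pair $((i,r),(j,s))$ belongs
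  to $\inv(w)\setminus\inv(w')$ exactly when there are $x\in V_w$ and
  $y\in V_{w'}$ with $x_i<r\le y_i$ and $y_j<s\le x_j$. Hence
  $\inv(w)\subseteq\inv(w')$ if and only if $V_w\tle V_{w'}$. By
  Lemma~\ref{lemma:vertices}, this is equivalent to $C_w\tle C_{w'}$.
\end{proof}

\begin{lemma}
  \label{lemma:integral}
  If $X\subseteq B\cap\Z^d$, then $J(X)$ is a staircase.
\end{lemma}
\begin{proof}
  Let $t$ be an integer and suppose that $y:=\gamma_X(t)$ is not in
  $\Z^d$. Since its coordinates add up to $t$, two of them, say $y_i$
  and $y_j$ with $i<j$, are not integers. For small $\varepsilon>0$,
  each coordinate of $y':=y+\varepsilon(e_i-e_j)$ compares with every
  integer just as the corresponding coordinate of $y$ does. Therefore
  $y'\in B$ and $y'\in U(X)$, and \eqref{eq:decrease} contradicts the
  minimality of $y$.

  Thus, for $t=0,\dots,n-1$, the difference
  $\gamma_X(t+1)-\gamma_X(t)$ is a nonnegative integer vector of level
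  $1$, that is, one of the $e_k$. Being monotone and continuous,
  $\gamma_X$ maps $[t,t+1]$ onto the segment from $\gamma_X(t)$ to
  $\gamma_X(t+1)$.
\end{proof}

\begin{theorem}
  \label{thm:embedding}
  The map $w\mapsto C_w$ is an isomorphism from $\Lat(v)$ onto a
  complete sublattice of the lattice of paths in $B$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:words}, this map is an order isomorphism
  onto the set of staircases. Let $W\subseteq\Lat(v)$. By
  Lemma~\ref{lemma:vertices}, the sets $\bigcup_{w\in W}C_w$ and
  $\bigcup_{w\in W}V_w$ have the same image under $U$, hence under $J$.
  Therefore
  \[
    \bigvee_{w\in W}C_w=J\Bigl(\,\bigcup_{w\in W}V_w\Bigr)\,,
  \]
  which is a staircase by Lemma~\ref{lemma:integral}. Since the
  reflection sends staircases to staircases, they are closed under
  meets as well.
\end{proof}

After rescaling $B$ to $\I^d$, Theorems~\ref{thm:lattice}
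and~\ref{thm:embedding} give the theorem stated in the Introduction.

\begin{example}
  Let $v=(1,1,1)$ and $X=V_{213}\cup V_{132}$. The vertex $(0,1,0)$
  imposes on the points $y$ of $U(X)$ the condition that $y_1>0$
  implies $y_2=1$. The vertex $(1,0,1)$ imposes that $y_2>0$ implies
  $y_3=1$. The other vertices impose nothing. So $U(X)=C_{321}$, and we
  recover the relation $213\vee132=321$ of the permutohedron.
\end{example}

\section{Paths as tuples of functions}
\label{sec:tuples}

It remains to observe that the lattice obtained above is the continuous
weak order itself. In \cite[Section~9]{GS}, a path $C$ in $\I^d$ is
encoded by the functions
\[
  f^C_{i,j}(s):=\min\set{x_j\mid x\in C,\ x_i=s}\,,
  \qquad s\in\I\,,\quad 1\le i<j\le d\,,
\]
and two paths are compared by comparing these functions pointwise.

\begin{proposition}
  \label{prop:same}
  For paths $C,D$ in $\I^d$, we have $C\tle D$ if and only if
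  $f^C_{i,j}\le f^D_{i,j}$ for all $i<j$.
\end{proposition}
\begin{proof}
  Let $C$ be the image of $p$, and let $\tau$ be the least parameter
  with $p_i(\tau)=s$. Then $f^C_{i,j}(s)=p_j(\tau)$, and the points
  $x\in C$ with $x_i<s$ are the $p(t)$ with $t<\tau$. By continuity,
  \[
    f^C_{i,j}(s)=\sup\set{x_j\mid x\in C,\ x_i<s}\,,
  \]
  where $\sup\emptyset=0$. Consequently,
  $f^C_{i,j}(s)\le f^D_{i,j}(s)$ holds if and only if $x_j\le y_j$ for
  all $x\in C$ and $y\in D$ with $x_i<y_i=s$. Requiring this for all
  $s\in\I$ and all $i<j$ is the definition of $C\tle D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barkley}
G.~T. Barkley.
\newblock Extended weak order for the affine symmetric group.
\newblock arXiv:2502.05875, 2025.

\bibitem{BB}
M.~K. Bennett and G.~Birkhoff.
\newblock Two families of Newman lattices.
\newblock {\em Algebra Universalis}, 32:115--144, 1994.

\bibitem{CS}
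G.~Curello and L.~Sinander.
\newblock The preference lattice.
\newblock arXiv:1902.07260, 2019.

\bibitem{Edmonds}
J.~Edmonds.
\newblock Matroids and the greedy algorithm.
\newblock {\em Math. Programming}, 1:127--136, 1971.

\bibitem{Gale}
D.~Gale.
\newblock Optimal assignments in an ordered set: an application of
  matroid theory.
\newblock {\em J. Combinatorial Theory}, 4:176--180, 1968.

\bibitem{GS18}
M.~J. Gouveia and L.~Santocanale.
\newblock MIX $\star$-autonomous quantales and the continuous weak
  order.
\newblock In {\em Relational and Algebraic Methods in Computer Science
  (RAMiCS 2018)}. Springer, 2018.
\newblock arXiv:1807.06862.

\bibitem{GS}
M.~J. Gouveia and L.~Santocanale.
\newblock The continuous weak order.
\newblock arXiv:1812.02329, 2018.

\bibitem{GR}
G.~T. Guilbaud and P.~Rosenstiehl.
\newblock Analyse alg\'ebrique d'un scrutin.
\newblock {\em Math. Sci. Humaines}, 4:9--33, 1963.

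\bibitem{Markowsky}
G.~Markowsky.
\newblock Permutation lattices revisited.
\newblock {\em Math. Social Sci.}, 27:59--72, 1994.

\bibitem{MS}
P.~Milgrom and C.~Shannon.
\newblock Monotone comparative statics.
\newblock {\em Econometrica}, 62:157--180, 1994.

\bibitem{Murota}
K.~Murota.
\newblock {\em Discrete Convex Analysis}.
\newblock SIAM, Philadelphia, 2003.

\bibitem{YO}
T.~Yanagimoto and M.~Okamoto.
\newblock Partial orderings of permutations and monotonicity of a rank
  correlation statistic.
\newblock {\em Ann. Inst. Statist. Math.}, 21:489--506, 1969.

\end{thebibliography}

\end{document}
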